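\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\half}{\tfrac12}
\newcommand{\fcfm}{\textsc{fcfm}}

\begin{document}
\title{A sharp constant for First Fit bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the First Fit algorithm for bin packing, with $n$ items of independent uniform sizes. The space that it wastes is known to be of order $n^{2/3}$. We prove that it is equivalent to $(3n/4\pi)^{2/3}$, almost surely and in mean, and that the same holds for every symmetric unimodal density of sizes. To this end we view First Fit as a perturbation of a `First Come, First Matched' model. We compare it with a family of stationary systems, whose product form comes from the dynamic reversibility argument of \cite{MBM}.
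\end{abstract}

\section{Introduction}

Items with sizes in $[0,1]$ are presented one at a time, and each must be put at once into a bin of capacity one. First Fit keeps the bins in the order in which they were opened. It places each item in the first bin that has room for it, and opens a new bin if there is none. The \emph{waste} is the number of bins used, minus the total size of the items. The worst case of this algorithm is known exactly: it may need $17/10$ times the optimal number of bins, and never more \cite{JDUGG,DS}.

The standard model for the average case takes $n$ independent sizes, uniform on $[0,1]$. An optimal packing then has an expected waste of order $\sqrt n$, see \cite{CL}. For First Fit, Bentley, Johnson, Leighton, McGeoch and McGeoch \cite{BJLMM} proved the bound $O(n^{4/5})$. Shor \cite{Shor} related the problem to planar matchings, and placed the expected waste between $\Omega(n^{2/3})$ and $O(n^{2/3}\sqrt{\log n})$. Coffman, Johnson, Shor and Weber \cite{CJSW} removed the logarithm, which gives $\Theta(n^{2/3})$. These arguments lose constant factors. To our knowledge, the value of the leading constant has remained unknown, and so has its existence.

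A separate line of research deals with stochastic matching models \cite{MM}, in which random items wait until they can leave with a compatible one. Under the policy `First Come, First Matched' (\fcfm), Moyal, Bu\v si\'c and Mairesse \cite{MBM} showed that exchanging each item with its match and reversing time gives back the same dynamics. They deduced a product form for the stationary law, extending the bipartite result of \cite{ABMW}. Product forms for one-sided variants appear in \cite{AKRW}, and the stability of models that match more than two items at a time is studied in \cite{NB,Mat}. These works concern finitely many classes of items, and stable systems.

Here we use this reversibility to find the constant of First Fit, which is $(3/4\pi)^{2/3}\approx0.385$. The idea of bounding First Fit by a variant with at most two items per bin goes back to \cite{Shor}. The variant that we use is an \fcfm\ model with a continuum of classes. It has no stationary regime, so the product form does not apply to it. However, it acquires one if we add a thin stream of small items, and this stream can be tuned so as to freeze the backlog in a prescribed shape. We follow the growth of the true backlog by coupling it with a succession of such frozen systems. The coupling is in the spirit of \cite{Rez}, and the way in which we pass from one system to the next is the doubling of the time variable of \cite{Kru,Ben}. A last argument shows that the bins with three items or more do not affect the constant.

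Section \ref{sec:model} sets up the model and the limiting profile. Section \ref{sec:main} states and proves the main result, Theorem \ref{thm:main}. Section \ref{sec:shape} describes the bins that hold a single item.

\section{The model}\label{sec:model}

\subsection{General notation}

We write $|S|$ for the cardinality of a set, $S\triangle S'$ for a symmetric difference, and $z^\pm=\max(\pm z,0)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Formal definition of the model}

The sizes are independent, with a common density on $[0,1]$ that is symmetric about $\half$ and non-decreasing on $[0,\half]$. Their distribution function $F$ is convex on $[0,\half]$, so
\begin{equation}\label{eq:super}
F(s)+F(s')\le F(s+s')\qquad\text{whenever } s+s'\le\half .
\end{equation}
In the uniform case, $F(s)=s$. Let $W_n$ be the waste of First Fit after $n$ items.

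We let the items arrive at the points of a unit Poisson process on $[0,\infty)$. An item of size $s$ is \emph{small} if $s\le\half$, and its \emph{rank} is then $F(s)$. Otherwise it is \emph{large}, with rank $F(1-s)$. Almost surely, a small item fits with a large one if and only if its rank is the smaller of the two. We call the large items \emph{offers} and the small items \emph{requests}. The pairs (rank, arrival time) of the offers and of the requests form two independent Poisson processes of unit intensity on $(0,\half)\times[0,\infty)$. We denote the first one by $\Pi$, and extend it to negative times by points that never enter the packing. The \emph{age} at time $t$ of an offer $(x,u)$ is $t-u$.

A bin is \emph{light} if its content is at most $\half$. There is at most one light bin at a time, since the first item of a second one would have fitted in the first. An item is \emph{extra} if it is placed in a bin that already holds at least two items. Let $X(y,t)$ be the number of extra items arrived by time $t$ whose size $s$ satisfies $F(s)>y$.

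Let $V(t)$ be the set of offers that are alone in their bin at time $t$, together with all offers that arrive after $t$. This set decreases with $t$. Let $A(x,t)$ be the largest age of an offer of $V(t)$ of rank at least $x$, or $0$ if no such offer has arrived yet. Then $A$ is non-increasing in $x$, and $t-A(x,t)$ is non-decreasing in $t$. We shall use the following property:
\begin{equation}\label{eq:closed}
\text{if an offer $p\in V(t)$ has arrived, then every later offer of smaller rank is in $V(t)$.}
\end{equation}
Indeed, let $p'$ be such an offer. Suppose that it joined an existing bin. If that bin was opened before $p$ arrived, it had room for $p$. If it was opened afterwards, its first item had room in the bin of $p$. Both are impossible, so $p'$ opened a bin. Any item that fits there also fits in the earlier bin of $p$, so $p'$ is still alone.

\subsection{Matching representation}

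Declare two items compatible if their sizes add up to at most $1$. Under \fcfm, an incoming item is matched with the oldest compatible unmatched item, and waits if there is none. This is First Fit with the rule that a bin is closed once it holds two items. Let $W'_n$ be its waste. The number of bins is half the sum of the number of items and the number of unmatched items. At most one unmatched item is small.

\begin{lemma}\label{lem:two}
We have $W_n\le W'_n$. Changing the size of one item changes $W'_n$ by at most $2$.
\end{lemma}

\begin{proof}
Suppose that two sets of waiting items differ by exactly one item $z$. The next arrival acts in the same way on both, unless it is matched with $z$. In that case it waits, or takes some other item, in the second system. So the two sets again differ by exactly one item. Hence inserting an item in the list changes the number of unmatched items by $\pm1$, and raises the number of bins of \fcfm\ by $0$ or $1$. This gives the second claim. If we delete the extra items of First Fit from the list, an immediate induction shows that \fcfm\ puts the other items in the same bins as First Fit does. This gives the first claim.
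\end{proof}

\begin{ex}
On the list $0.6,\,0.7,\,0.25,\,0.1,\,0.28$, First Fit produces the bins $\{0.6,0.25,0.1\}$ and $\{0.7,0.28\}$. The item $0.1$ is extra. The policy \fcfm\ produces $\{0.6,0.25\}$, $\{0.7,0.1\}$ and $\{0.28\}$.
\end{ex}

\subsection{The limiting profile}

Fix $\ell>0$ and set $\kappa_\ell=(4\ell/(\sqrt3\,\pi))^{2/3}$. We define two functions on $(0,\ell]$ through a parameter $\phi\in(0,\pi/2]$:
\begin{equation}\label{eq:cycloid}
x=\frac{2\ell}{\pi}(\phi-\sin\phi\cos\phi),\qquad w_\ell(x)=\kappa_\ell\sin^2\phi,\qquad a_\ell(x)=\sqrt{3/\kappa_\ell}\,\cot\phi .
\end{equation}
The graph of $w_\ell$ is half an arch of a stretched cycloid. We set $a_\ell(x)=0$ for $x>\ell$. Since $dx/d\phi=\sqrt3\,\kappa_\ell^{3/2}\sin^2\phi$, we get
\begin{equation}\label{eq:ode}
w_\ell'=\tfrac23\,a_\ell,\qquad a_\ell(x)=\int_x^\ell w_\ell(y)^{-2}\,dy,\qquad \int_0^\ell a_\ell=\tfrac32\,\kappa_\ell .
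\end{equation}
Near $0$, $w_\ell$ is of order $x^{2/3}$ and $a_\ell$ is of order $x^{-1/3}$. So $1/w_\ell$ and $a_\ell^2$ are integrable. The function $a_\ell(x)$ is jointly continuous in $(\ell,x)$, and
\begin{equation}\label{eq:strict}
a_{\ell'}(x)<a_\ell(x)\qquad\text{whenever } 0<\ell'<\ell \text{ and } 0<x<\ell .
\end{equation}
To see this, note that $x\,a_\ell(x)^3$ is an absolute constant times $(\phi-\sin\phi\cos\phi)\cot^3\phi$, and that $\phi$ increases with $x/\ell$. The derivative of this expression has the sign of $2\sin^3\phi\cos\phi-3(\phi-\sin\phi\cos\phi)$. The latter vanishes at $0$ and has derivative $-8\sin^4\phi$, so it is negative.

\section{Asymptotic waste}\label{sec:main}

Our main result identifies the leading term of the waste.

\begin{theorem}\label{thm:main}
Suppose that the sizes are independent, with a density on $[0,1]$ that is symmetric about $\half$ and non-decreasing on $[0,\half]$. Let
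\[
\gamma=\tfrac34\,\kappa_{1/2}=\Big(\frac{3}{4\pi}\Big)^{2/3}.
\]
Then $W_n/n^{2/3}\to\gamma$ almost surely, and $\E W_n/n^{2/3}\to\gamma$. In particular, First Fit uses on average $n/2+(\gamma+o(1))\,n^{2/3}$ bins.
\end{theorem}

We first solve a simpler model, in which a request that finds no offer is discarded. We then compare the packing with it.

\subsection{An auxiliary loss model}

Fix $\ell>0$, and write $w,a,\kappa$ for $w_\ell,a_\ell,\kappa_\ell$. The offers form a unit Poisson process $\Pi$ on $(0,\ell)\times\R$. The requests form an independent Poisson process of intensity $m(x)\,dx\,dt$. A request of rank $x$ removes the earliest \emph{available} offer of rank at least $x$, and is lost if there is none. In the model with \emph{delay} $d\in\R$, an offer $(x,u)$ is available from time $u+d$ until it is removed.

The \emph{standard} model has $m\equiv1$ and $d=0$. It starts at time $0$, with all earlier offers removed. Let $U(t)$ be its set of offers not removed by time $t$, future ones included. Define $B(x,t)$ from $U(t)$ as $A(x,t)$ was defined from $V(t)$. For a function $f$ on $(0,\ell)$, let
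\[
R(f,t)=\{(x,u)\in\Pi:\ t-u\le f(x)\}.
\]
Property \eqref{eq:closed} clearly holds for $U$, so $U(t)=R(B(\cdot,t),t)$.

\begin{proposition}\label{prop:shape}
For every $\epsilon>0$ and all large enough $t$,
\[
\P\Big(\big|U(t)\,\triangle\,R(t^{2/3}a,t)\big|>\epsilon\,t^{2/3}\Big)\le\exp(-t^{1/6}).
\]
\end{proposition}

The proof rests on three lemmas. The first is a contraction property.

\begin{lemma}\label{lem:contract}
Let $U$ and $U'$ be the sets of non-removed offers of two loss models built on the same offers, with delays $d\le d'$. A request submitted to both does not increase $|U\setminus U'|$.
\end{lemma}

\begin{proof}
An increase requires that the second model remove an offer $p\in U$. This offer is available to the first model, which therefore removes either $p$ or an earlier suitable offer $q$. In the latter case $q\notin U'$, since otherwise the second model would have chosen it. So $p$ replaces $q$ in $U\setminus U'$.
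\end{proof}

\subsection{Reversibility}

Let $J$ be absolutely continuous and non-decreasing on $[0,\ell]$, with $J(0)=0$ and $\int_0^\ell 1/J<\infty$. Consider the loss model with $d=0$ and $m=1+J'$. Its state $\omega$ is the finite set of pairs (rank, age) of the available offers. Let $B_\omega(x)$ be the largest age in $\omega$ among ranks at least $x$, or $0$ if there is no such offer. An offer is a \emph{corner} if it is older than all offers of larger rank.

\begin{lemma}\label{lem:product}
The following law is stationary. The ranks $x_1<\dots<x_k$ of the corners form a Poisson process of intensity $1/J$. Given these ranks, the jumps $\tau_1,\dots,\tau_k$ of $B_\omega$ at these points are independent and exponential, with rates $J(x_1),\dots,J(x_k)$. Given $B_\omega$, the other offers form a unit Poisson process under the graph of $B_\omega$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the measure that equals Lebesgue measure divided by $j!$ on the states with $j$ offers. Put $\mathcal E(\omega)=\int_0^\ell mB_\omega$. Since $B_\omega(x)=\sum_{x_i\ge x}\tau_i$, we have
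\[
\mathcal E(\omega)=\int_0^\ell B_\omega+\sum_i\tau_iJ(x_i).
\]
Integrating out the offers that are not corners gives a factor $\exp(\int B_\omega)$. Hence $e^{-\mathcal E}\Lambda$ has total mass $\exp(\int 1/J)$, and is proportional to the stated law. We show that it is invariant.

For a rank $x$ and an age $z$, set
\[
H_\omega(x,z)=\mathcal E(\omega\cup\{(x,z)\})-\mathcal E(\omega)=\int_0^x m(y)\,(z-B_\omega(y))^+\,dy,
\qquad r_\omega(x,z)=\partial_zH_\omega(x,z).
\]
Then $r_\omega(x,z)=\int_0^x m(y)\mathbf 1\{B_\omega(y)<z\}\,dy$ is the rate at which $(x,z)$ is removed from $\omega\cup\{(x,z)\}$. As $z$ runs over $(0,\infty)$, $H_\omega(x,z)$ goes from $0$ to $\infty$. So $z\mapsto r_\omega e^{-H_\omega}$ is a probability density.

Following \cite{MBM}, we exchange each removed offer with its request and reverse time. An offer now appears at the time of its request, and disappears at its own arrival time. This suggests the following reversed process. Ages decrease at unit speed, and an offer disappears when its age reaches $0$. New offers appear at the points of a unit Poisson process of ranks and times. An offer of rank $x$ that appears in state $\omega$ receives an age with density $r_\omega(x,\cdot)e^{-H_\omega(x,\cdot)}$.

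A trajectory on $[0,T]$ is specified by the ranks and arrival times of the offers that it involves, and the times at which some of them are removed. We take densities with respect to Lebesgue measure on these coordinates, in both directions of time. Let $\rho(\omega)$ be the total removal rate in state $\omega$. Between jumps, $\mathcal E$ increases at rate $\rho$. An arrival leaves it unchanged. The $i$-th removal, whose rate we denote by $r_i$, lowers it by the corresponding amount $H_i$. Starting from $e^{-\mathcal E}\Lambda$, the density of a trajectory is therefore
\[
e^{-\mathcal E(\omega_0)}\,e^{-\ell T}\,e^{-\int_0^T\rho(\omega_t)dt}\prod_i r_i
\;=\;e^{-\mathcal E(\omega_T)}\;\Big[e^{-\ell T}\prod_i r_ie^{-H_i}\Big].
\]
The bracket is the density of the same trajectory for the reversed process started from $\omega_T$. For fixed $\omega_T$, it integrates to $1$. So $\omega_T$ is distributed according to $e^{-\mathcal E}\Lambda$.
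\end{proof}

We apply this with $J=\lambda^{-1/3}w$, where $\lambda$ is large. Let $\hat U$ and $\hat B$ be the analogues of $U$ and $B$ for the stationary model, defined at all times $t\in\R$.

\begin{lemma}\label{lem:frozen}
As $\lambda\to\infty$, $\lambda^{-2/3}\hat B(x,t)\to a(x)$ in probability for each $x\in(0,\ell)$, and
\[
\E\big|\hat U(t)\,\triangle\,R(\lambda^{2/3}a,t)\big|=o(\lambda^{2/3}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:product} and \eqref{eq:ode}, $\hat B(x,t)$ has mean $\int_x^\ell J^{-2}=\lambda^{2/3}a(x)$ and variance $2\lambda\int_x^\ell w^{-3}$. This gives the first claim. By dominated convergence, $\E\int(a-\lambda^{-2/3}\hat B)^+\to0$. As the means agree, $\E\int(\lambda^{-2/3}\hat B-a)^+\to0$ too. Write $R$ for $R(\lambda^{2/3}a,t)$. By Lemma \ref{lem:product} again,
\[
\E|\hat U\setminus R|\le\E\int(\hat B-\lambda^{2/3}a)^++\int 1/J=o(\lambda^{2/3}).
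\]
The expected number of arrived offers is $\lambda^{2/3}\int a$ in $R$, and $\lambda^{2/3}\int a+\int1/J$ in $\hat U$. Hence $\E|R\setminus\hat U|\le\E|\hat U\setminus R|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shape}]
Let $n$ be a large real number. For $s\in(0,1]$, $\tau\in[0,1]$ and $\theta\in[-1,1]$, set
\[
f_s=s^{2/3}a,\qquad \dot f_s=\partial_sf_s=s^{-1/3}w',\qquad \alpha(x,\tau)=n^{-2/3}B(x,\tau n),\qquad R_{s,\theta}(\tau)=R\big(n^{2/3}(f_s+\theta),\tau n\big).
\]
With $\chi(z)=\max(-1,\min(1,z))$, define
\begin{align*}
\Phi(\tau,s)&=n^{-2/3}\int_0^1\E\Big[\big|U(\tau n)\setminus R_{s,\theta}(\tau)\big|+\big|R_{s,-\theta}(\tau)\setminus U(\tau n)\big|\Big]\,d\theta,\\
G(\tau,s)&=\E\int_0^\ell\dot f_s(x)\,\chi\big(\alpha(x,\tau)-f_s(x)\big)\,dx .
\end{align*}
Fix $\eta\in(0,1)$. Below, $o(1)$ refers to $n\to\infty$, and is uniform over values of $\tau$ in $[0,1]$ and of $s$ in $[\eta,1]$. We have $|G(\tau,s)|\le\kappa s^{-1/3}$. Since $a^2$ is integrable, $G$ is Lipschitz in $s\in[\eta,1]$, uniformly in $\tau$ and $n$.

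\smallskip
\emph{(1) Moving the time.} We claim that for $\tau_1\le\tau_2$,
\begin{equation}\label{eq:time}
\Phi(\tau_2,s)-\Phi(\tau_1,s)\le\int_{\tau_1}^{\tau_2}G(\tau,s)\,d\tau+o(1).
\end{equation}
For $\theta\in[-1,1]$, let $\hat U_\theta$ be the stationary model with $\lambda=sn$ and delay $\theta n^{2/3}$. A delay is just a shift in time of the offers, so Lemma \ref{lem:frozen} applies to it. Its requests consist of a stream of unit intensity, and of an independent \emph{additional} stream of intensity $J'=n^{-1/3}\dot f_s$. We build $U$ from the same offers and from the first stream. By Lemma \ref{lem:frozen}, replacing $R_{s,\pm\theta}(\tau)$ by $\hat U_{\pm\theta}(\tau n)$ changes $\Phi$ by $o(1)$.

Let $\theta\in[0,1]$. By Lemma \ref{lem:contract}, requests of the first stream increase neither $|U\setminus\hat U_\theta|$ nor $|\hat U_{-\theta}\setminus U|$. Consider an additional request of rank $x$ at time $\tau n$. With probability $1-o(1)$ it removes from $\hat U_{\pm\theta}$ an offer of rank at least $x$, whose age is $n^{2/3}(f_s(x)\pm\theta+o(1))$.
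\begin{itemize}
\item It increases $|U\setminus\hat U_\theta|$, by one, only if this offer is in $U$. This requires that its age be at most $n^{2/3}\alpha(x,\tau)$. Integrated over $\theta\in[0,1]$, the probability is at most $\E\,\chi(\alpha-f_s)^++o(1)$.
\item It decreases $|\hat U_{-\theta}\setminus U|$ by one if this offer is not in $U$, and leaves it unchanged otherwise. The decrease occurs whenever the age exceeds $n^{2/3}\alpha(x,\tau)$. Integrated over $\theta$, the probability is at least $\E\,\chi(\alpha-f_s)^--o(1)$.
\end{itemize}
The additional requests after a given time are independent of the offers and of the past. They have intensity $n^{2/3}\dot f_s(x)\,dx\,d\tau$. The compensation formula, and dominated convergence in $x$, give \eqref{eq:time}.

\smallskip
\emph{(2) Moving the profile.} We claim that for $s_1\le s_2$,
\begin{equation}\label{eq:profile}
\Phi(\tau,s_2)-\Phi(\tau,s_1)=-\int_{s_1}^{s_2}G(\tau,s)\,ds+o(1).
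\end{equation}
Use the coordinates $(x,z)$, where $z$ is the age at time $\tau n$ divided by $n^{2/3}$. The offers then form a Poisson process of intensity $n^{2/3}$, and $U(\tau n)$ consists of those with $z\le\alpha(x,\tau)$. When $s$ goes from $s_1$ to $s_2$, the first term in the definition of $\Phi$ loses the offers with
\[
f_{s_1}+\theta<z\le\min(f_{s_2}+\theta,\alpha),
\]
and the second one gains those with
\[
\max(f_{s_1}-\theta,\alpha)<z\le f_{s_2}-\theta .
\]
Both regions lie between the graphs of two non-increasing functions, inside the set $\{-1\le z\le a(x)+1\}$, which has finite area. Uniformly over all such regions, the number of points divided by $n^{2/3}$ is within $o(1)$ of the area, in $L^1$. Indeed, discard a part of small area near $x=0$, cover the rest by a $k\times k$ grid, and note that a monotone graph meets $O(k)$ cells. The two areas are
\[
\int_0^\ell\!\!\int_{s_1}^{s_2}\dot f_s\,\mathbf 1\{f_s+\theta\le\alpha\}\,ds\,dx
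\qquad\text{and}\qquad
\int_0^\ell\!\!\int_{s_1}^{s_2}\dot f_s\,\mathbf 1\{f_s-\theta>\alpha\}\,ds\,dx .
\]
Integrating over $\theta$ gives \eqref{eq:profile}.

\smallskip
\emph{(3) Moving both.} We have $\Phi(0,\eta)\le\eta^{2/3}\int a$. So \eqref{eq:time} gives $\Phi(\eta,\eta)\le C\eta^{2/3}+o(1)$, where $C$ does not depend on $\eta$. Fix $h>0$ and $v\in[0,h)$. Let $\eta=t_0<t_1<\dots<t_k=1$ be the subdivision whose interior points are those of $v+h\mathbb Z$. Put $g(\tau)=G(\tau,\tau)$. Apply \eqref{eq:time} with $s=t_i$, then \eqref{eq:profile} with $\tau=t_{i+1}$, and sum over $i$. As $G$ is bounded, and Lipschitz in $s$,
\[
\Phi(1,1)-\Phi(\eta,\eta)\le\int_\eta^1g(\tau)\,d\tau-h\sum_{0<i<k}g(t_i)+C_\eta h+o(1).
\]
The average over $v$ of $h\sum g(t_i)$ is exactly $\int_\eta^1g$. Hence $\limsup_n\Phi(1,1)\le C\eta^{2/3}+C_\eta h$. Letting $h\to0$ and then $\eta\to0$, we get $\Phi(1,1)\to0$.

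The integrand of $\Phi$ is non-increasing in $\theta$, and $R_{1,\theta}(1)\setminus R_{1,-\theta}(1)$ contains $2\theta\ell n^{2/3}$ offers on average. So, for every $\theta\in(0,1]$,
\[
n^{-2/3}\,\E\big|U(n)\,\triangle\,R(n^{2/3}a,n)\big|\le\Phi(1,1)/\theta+2\theta\ell ,
\]
and the left-hand side tends to $0$.

\smallskip
\emph{(4) Concentration.} The variable $|U(n)\triangle R(n^{2/3}a,n)|$ depends only on the offers and requests in a region of area $O(n)$. By Lemma \ref{lem:contract}, adding one point changes it by at most $2$. Condition on the number of points and apply the bounded differences inequality \cite{McD}. A deviation of $n^{3/5}$ from the mean then has probability at most $C\exp(-cn^{1/5})$, which completes the proof.
\end{proof}

\subsection{Comparison with the packing}

We return to First Fit. From now on $a=a_{1/2}$, and $n$ is an integer time. We use without further comment the following consequences of the Chernoff bound and the Borel--Cantelli lemma, which hold almost surely. Any given region of finite area in the coordinates (rank, age$/n^{2/3}$) contains $(\text{area}+o(1))\,n^{2/3}$ offers at time $n$. Any given centred sum of bounded marks over the items arrived by time $n$ is $O(\sqrt{n\log n})$.

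Set $D=n^{2/5}$ and $\delta=n^{-7/20}$. Among the bins opened by a small item during $[0,n]$, call \emph{regular} those opened after time $n^{13/20}$ by an item of rank in $(\delta,\half-\delta)$. Call the others \emph{irregular}. Almost surely, for large $n$,
\begin{equation}\label{eq:regular}
\text{there are $O(n^{13/20})$ irregular bins, and no regular bin stays light for a time $D$.}
\end{equation}
The first part is clear. For the second, since $D\delta=n^{1/20}$, every interval of length $D$ starting in $[0,n]$ contains a request of rank above $\half-\delta$. Such a request is bigger than the first item of a regular bin, so it fits in no earlier bin. If the regular bin is still light, it receives this request, and by \eqref{eq:super} it ceases to be light. In the same way, under \fcfm\ a regular bin receives its second item within time $D$.

\begin{lemma}\label{lem:compare}
Almost surely, the following holds as $n\to\infty$.
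\begin{enumerate}
\item[(i)] $|R(n^{2/3}a,n)\setminus V(n)|=o(n^{2/3})$.
\item[(ii)] For every rational $\epsilon\in[0,\half)$, the number of offers of $V(n)$ that have a rank $x>\epsilon$ and an age above $n^{2/3}a_{1/2-\epsilon}(x-\epsilon)$ is at most $X(\epsilon,n)+o(n^{2/3})$.
\end{enumerate}
Statement (ii) also holds for \fcfm, with $X=0$.
\end{lemma}

\begin{proof}
We start with (ii). Let $U^+$ be the loss model with delay $D$, fed by the offers and requests of the packing whose ranks are in $(\epsilon,\half)$. Up to shifts of time and rank, it is a standard model with $\ell=\half-\epsilon$. By Proposition \ref{prop:shape} and the Borel--Cantelli lemma, and since $D=o(n^{2/3})$, the set $U^+(n)$ contains only $o(n^{2/3})$ offers older than the stated age. It remains to bound the number $N^+$ of offers of $V\setminus U^+$ of rank above $\epsilon$, which is initially $0$.

This number can only increase when a request of rank above $\epsilon$ removes from $U^+$ an offer $p\in V$. The age of $p$ is then at least $D$, and the packing puts the request in the bin of $p$ or in an earlier bin. If this bin holds a single offer, then $N^+$ is unchanged, as in Lemma \ref{lem:contract}. If it holds a single small item, then it has been light for a time $D$, so it is irregular. Otherwise the request is an extra item. Thus $N^+\le X(\epsilon,n)+O(n^{13/20})$ at time $n$. The same argument applies to \fcfm.

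We turn to (i). Let $U^-$ be the loss model with delay $-D$, fed by all the requests of the packing and by the offers that arrive after time $D$. Up to a shift in time of the offers, it is a standard model with $\ell=\half$. Apply Proposition \ref{prop:shape} at each integer time of $[n^{13/20},n]$, and note that $(n^{13/20})^{2/3}\gg D$. Almost surely, we get $|R(n^{2/3}a,n)\setminus U^-(n)|=o(n^{2/3})$, and for large $n$,
\begin{equation}\label{eq:old}
\text{at all times in $[n^{13/20},n]$, $U^-$ contains an offer of rank at least $\tfrac14$ and of age above $D$.}
\end{equation}
It remains to bound $N^-=|U^-\setminus V|$, which is initially $0$.

A request does not increase $N^-$. Indeed, if First Fit puts it with an offer $p\in V\cap U^-$, then $U^-$ loses either $p$ or an earlier offer that is not in $V$. A request that First Fit puts in a light bin, or in a new bin, leaves $V$ unchanged. It decreases $N^-$ by one if it removes from $U^-$ an offer that is not in $V$. Call such a request \emph{helpful}.

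So $N^-$ only increases, by one, when an offer $p\in U^-$ arrives and is put in a light bin. This happens at most once per bin. Suppose that the bin is regular. Let $t_0$ be its opening time and $t<t_0+D$ the arrival time of $p$. We show that the bin holds a helpful request.
\begin{itemize}
\item Suppose that the bin holds a single request when $p$ arrives. At time $t_0$, the offer $p$ was available in $U^-$ and was suitable for this request. As $p$ was not removed, the request removed an earlier suitable offer $q$. If $q$ had arrived during $(t_0,t)$, it would have joined the light bin. So $q$ arrived before $t_0$. Since the request opened a new bin, $q\notin V(t_0)$.
\item Suppose that the bin holds at least two requests. One of them has size at most $\frac14$, hence rank at most $\frac14$ by \eqref{eq:super}. By \eqref{eq:old}, it removed from $U^-$ an offer $q$ of age above $D$, which thus arrived before $t_0$. This offer was not in $V$, for otherwise First Fit would have put the request in a bin opened before $t_0$.
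\end{itemize}
Therefore $N^-$ is, at time $n$, at most the number of irregular bins.
\end{proof}

Let $W(t)$ and $W'(t)$ be the wastes of First Fit and of \fcfm\ at time $t$. Apply (ii) to \fcfm\ with $\epsilon=0$. By \eqref{eq:ode}, it leaves at most $(\frac32\kappa_{1/2}+o(1))\,n^{2/3}$ items unmatched at time $n$. Its waste is half this number, plus the centred sum $\sum_i(\half-s_i)$ over the sizes $s_i$. With Lemma \ref{lem:two}, we obtain almost surely
\begin{equation}\label{eq:upper}
W(n)\le W'(n)\le(\gamma+o(1))\,n^{2/3}.
\end{equation}
For the lower bound, we must show that First Fit gains nothing from the extra items.

\begin{lemma}\label{lem:extra}
Almost surely, $X(y,t)=o(t^{2/3})$ for every $y>0$.
\end{lemma}

\begin{proof}
We argue on a fixed outcome, and first record three bounds on $A$ as $t\to\infty$:
\begin{align}
\liminf t^{-2/3}A(x,t)&\ge a(x)&&\text{for }x\in(0,\half),\label{eq:A1}\\
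\limsup t^{-2/3}A(x,t)&<\infty&&\text{for }x\in(0,\half),\label{eq:A2}\\
\limsup t^{-2/3}A(x,t)&\le a_{1/2-\epsilon}(x-\epsilon)&&\text{for }x\in(\epsilon,\half),\text{ if $\epsilon\in\mathbb Q$ and }X(\epsilon,t)=o(t^{2/3}).\label{eq:A3}
\end{align}
As $t-A(x,t)$ is monotone, it is enough to consider integer times. We use the coordinates (rank, age$/n^{2/3}$).
\begin{itemize}
\item If \eqref{eq:A1} failed, then for infinitely many $n$, $V(n)$ would miss all offers of a fixed rectangle lying to the right of $x$ and under the graph of $a$. This contradicts Lemma \ref{lem:compare}(i).
\item If \eqref{eq:A3} failed, then by \eqref{eq:closed}, $V(n)$ would infinitely often contain all offers of a fixed rectangle lying to the left of $x$ and above the graph of $a_{1/2-\epsilon}(\cdot-\epsilon)$. This contradicts Lemma \ref{lem:compare}(ii).
\item If \eqref{eq:A2} failed, the same would hold for the rectangle $(x/2,x)\times(0,K)$, for every $K$. Each of these offers leaves an empty space of at least $F^{-1}(x/2)>0$ in its bin. For large $K$, this contradicts \eqref{eq:upper}.
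\end{itemize}
Since $A$ is monotone in $x$ and the right-hand sides are continuous, \eqref{eq:A1} and \eqref{eq:A3} hold uniformly on compact sets of values of $x$.

Let $y^*$ be the infimum of the $y\in(0,\half)$ such that $X(y,t)=o(t^{2/3})$, with $y^*=\half$ if there is none. Suppose that $y^*>0$. We claim that there is $y\in(y^*/2,y^*)$ such that, for all large $t$,
\begin{equation}\label{eq:noflat}
A(x,t)>A(x+y,t)\qquad\text{for all }x\in(0,\half-y).
\end{equation}
Since $a(0+)=\infty$, \eqref{eq:A1} and \eqref{eq:A2} provide $x_0>0$ such that $A(x_0,t)>A(y^*/2,t)$ for large $t$. This gives \eqref{eq:noflat} for $x\le x_0$, whatever the choice of $y$. If $y^*=\half$, it suffices to take $y>\half-x_0$. Otherwise, by \eqref{eq:strict}, we have $a_{1/2-y^*}<a$ on the compact set $[x_0,\half-y^*/2]$. By continuity, we can choose $y<y^*$ and a rational $\epsilon>y^*$, both close to $y^*$, such that
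\[
a_{1/2-\epsilon}(x+y-\epsilon)<a(x)\qquad\text{on this set.}
\]
Now \eqref{eq:A1} and \eqref{eq:A3} give \eqref{eq:noflat} for $x\ge x_0$. The claim is proved.

Let $\sigma=F^{-1}(y)$. Call a bin \emph{loose} if its first two items leave a room greater than $\sigma$. Every item counted by $X(y,n)$ lies in a loose bin, and each bin holds at most $1/\sigma$ of them. There are two kinds of loose bins.

Suppose that the bin was opened by an offer, of rank $x'$. Its second item is a request, of rank $x$ say, arriving at a time $t$. By \eqref{eq:super}, $x'\ge x+y$. The offer was the oldest of $V(t-)$ among those of rank at least $x$. Hence $A(x,t-)=A(x+y,t-)$. By \eqref{eq:noflat}, there are finitely many such bins.

Suppose that the bin was opened by a small item, and is regular. One of its first two items has size less than $(1-\sigma)/2$, so it is a request of rank at most $F((1-\sigma)/2)<\half$. It arrives after time $n^{13/20}$. By \eqref{eq:A1}, for large $n$, $V$ then contains a suitable offer of age above $D$. By \eqref{eq:regular}, this offer is older than the bin, so First Fit cannot have put the request in that bin. Hence all loose bins of this kind are irregular.

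We conclude that $X(y,n)=O(n^{13/20})$, which contradicts $y<y^*$. So $y^*=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $Z(n)$ be the number of bins of First Fit that contain no large item at time $n$. The number of bins is $Z(n)$ plus the number of large items. The difference between the latter and the total size is a centred sum. Hence, almost surely,
\begin{equation}\label{eq:WZ}
W(n)=Z(n)+O(\sqrt{n\log n}).
\end{equation}
Fix $\epsilon\in(0,\half)$. Among the items of rank above $\epsilon$ arrived by time $n$, let $S$ be the number of small ones, $L$ the number of large ones, and $L_1$ the number of large ones that are alone in their bin. We sort the $S$ small items as follows.
\begin{itemize}
\item At most $X(\epsilon,n)$ are extra.
\item At most $2Z(n)$ are among the first two items of a bin with no large item.
\item At most $2X(\epsilon,n)$ are among the first two items of a bin whose large item is extra.
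\item Each of the others forms the first two items of a bin together with a large item, whose rank is above $\epsilon$. There are at most $L-L_1$ of them.
\end{itemize}
Thus $2Z(n)\ge L_1-3X(\epsilon,n)+(S-L)$. Here $S-L$ is a centred sum, and $X(\epsilon,n)=o(n^{2/3})$ by Lemma \ref{lem:extra}. By Lemma \ref{lem:compare}(i), $L_1\ge(\int_\epsilon^{1/2}a-o(1))\,n^{2/3}$. Letting $\epsilon\to0$, we get
\[
\liminf n^{-2/3}\,W(n)\ge\half\int_0^{1/2}a=\tfrac34\,\kappa_{1/2}=\gamma .
\]
With \eqref{eq:upper}, both $W(n)/n^{2/3}$ and $W'(n)/n^{2/3}$ converge almost surely to $\gamma$. The number of items arrived by time $n$ is $n+O(\sqrt{n\log n})$, and each item changes the waste by at most $1$. So $W_n/n^{2/3}$ and $W'_n/n^{2/3}$ have the same almost sure limit.

Fatou's lemma gives $\liminf\E W_n/n^{2/3}\ge\gamma$. By Lemma \ref{lem:two} and the bounded differences inequality, $(W'_n-\E W'_n)/n^{2/3}\to0$ in probability. Hence $\E W'_n/n^{2/3}\to\gamma$. As $W_n\le W'_n$, the theorem follows. \qed

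\section{Shape of the packing}\label{sec:shape}

The proof also locates the bins that First Fit leaves with a single item. For uniform sizes, the rank of such an item is the empty space in its bin.

\begin{proposition}
Under the assumptions of Theorem \ref{thm:main}, the following holds almost surely, for all $x\in(0,\half)$, as $n\to\infty$.
\begin{enumerate}
\item[(i)] $A(x,n)\sim a_{1/2}(x)\,n^{2/3}$.
\item[(ii)] The number of bins that hold a single large item, of rank above $x$, is equivalent to
\[
\tfrac32\big(\kappa_{1/2}-w_{1/2}(x)\big)\,n^{2/3}.
\]
\item[(iii)] The number of bins that hold no large item is equivalent to $\gamma\,n^{2/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:extra}, the bound \eqref{eq:A3} holds for every rational $\epsilon>0$. Letting $\epsilon\to0$ and using \eqref{eq:A1} gives (i). In the same way, Lemma \ref{lem:compare} shows that the number in (ii) is equivalent to $n^{2/3}\int_x^{1/2}a_{1/2}$, and we conclude by \eqref{eq:ode}. Statement (iii) follows from \eqref{eq:WZ} and Theorem \ref{thm:main}.
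\end{proof}

In view of \eqref{eq:closed}, statement (i) says that, to first order, a large item of rank $x$ is still alone if and only if it is among the last $a_{1/2}(x)\,n^{2/3}$ arrivals.

\begin{remark}
The upper bound \eqref{eq:upper} and Proposition \ref{prop:shape} are statements about ranks. Unimodality enters the proof only through \eqref{eq:super} and the fact that $F$ is strictly increasing on the support. We do not treat laws with atoms, such as the discrete uniform laws of \cite{CJSW}, and our method gives no rate of convergence.
\end{remark}

\end{document}
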